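# Recursion Relations for All Sphere Correlators of Liouville Gravity coupled to the Ising and Lee–Yang Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a closed nonlinear Ward identity for the sphere correlators of Liouville gravity coupled to the Ising model and to the $(2,2m+1)$ minimal models, keeping the fusion rules of the matter sector. It involves only operators inside the Kac table, and we solve it for any number of insertions. For the Ising model the solution is the Boulatov–Kazakov equation of state, to all orders in both the magnetic field and the temperature. For the $(2,2m+1)$ models it gives the $n$-point numbers conjectured by Belavin and Zamolodchikov, in both the even and the odd sector. The derivation uses the usual rules of world-sheet perturbation theory and no matrix model input.

## 1. Introduction

In the continuum approach to 2D gravity, a correlator is the integral over moduli of a Liouville correlator times a matter correlator. When the matter is a minimal model, matrix models predict all these integrals. Deriving the predictions from the continuum theory is an old problem.

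Hamada [1], using Ward identities of the kind introduced by Polchinski [2], found recursion relations for Ising matter obeying the fusion rules. He extracted five ratios of correlators. His relations break down for three or more energy operators.

The exact solution of Liouville theory [3] later gave the three-point [4] and four-point [5] numbers. Higher correlators were obtained in sectors with a screening condition [6], but a direct five-point calculation disagreed with the matrix model [7]. Artemev [8] recently traced such disagreements to corners of moduli space. He derived a recursion for amplitudes of the complex Liouville string with one degenerate field, and commented on the $(2,2m+1)$ models. For those models, Belavin and Zamolodchikov [9] conjectured all $n$-point numbers from the matrix model.

Here we derive and solve a closed system for the rational theories themselves. Let $F$ be the generating function of sphere correlators, with subscripts denoting derivatives with respect to the couplings. We obtain
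$$X_i\,F_{kl}=X_k\,F_{il},\tag{1.1}$$
where $X_i$ is a vector field on the space of couplings, consisting of a polynomial part and a part linear in the Hessian of $F$. It has two consequences.

**Ising model.** Let $h$ and $t$ be suitably normalized couplings of the spin and energy operators. Then $u=F_{\mu\mu}$ satisfies
$$\mu=u^3-3t^2u+\frac{h^2}{(u+t)^2}.\tag{1.2}$$

**The $(2,2m+1)$ models.** Every correlator is given by the residue formula (5.9). In particular $u=F_{mm}$ satisfies
$$[s^{m+1}]\Big(1-2us+\sum_{k=1}^m\tau_ks^{k+1}\Big)^{1/2}=0,\tag{1.3}$$
where $[s^{n}]$ extracts a Taylor coefficient.

The right-hand answers are known from matrix models. What is new, to our knowledge, is the identity (1.1) and the resulting continuum derivation for all $n$.

The method of moving a ground ring operator between insertions comes from [10]. Polynomial contact terms in such relations were studied by Kostov and Petkova [11]. The Hessian term is the counterpart of the splitting terms of [1,2] and the corner terms of [8].

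Sections 2–4 are a derivation at the level of rigor usual in string perturbation theory, based on the rules (R1) and (R2) below. We do not prove the analytic estimates behind those rules. Section 5 is exact algebra of formal power series.

## 2. Quantum Liouville Theory coupled to Minimal Matter

For the $(p,q)$ model put $b^2=p/q$, $Q=b+b^{-1}$ and $V_a=e^{2a\phi}$. We measure the Liouville charge by the *weight* $\alpha=2pa/b$, and write $J=p+q-\alpha$. A matter primary $\Phi_i$ has dimension $(j_i^2-(q-p)^2)/4pq$ with $j_i>0$. Thus $V_a\Phi_i$ has dimension $1+\delta$, where
$$\delta=\frac{j_i^2-J^2}{4pq}.\tag{2.1}$$
The scaling operator $U_i$ has $J=j_i$. The opposite dressing, $J=-j_i$, is denoted $\tilde U_i$.

| Model | Fields | $j$ | $\alpha$ | Couplings |
|---|---|---|---|---|
| Ising, $(3,4)$ | $I,\sigma,\varepsilon$ | $1,2,5$ | $6,5,2$ | $\mu,h,t$ |
| Lee–Yang, $(2,2m+1)$, $m\ge2$ | $\Phi_k=\Phi_{1,k}$, $1\le k\le m$ | $q-2k$ | $2k+2$ | $\tau_k$, with $\tau_1=\mu$ |

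For $n\geq3$ define
$$F_{i_1\dots i_n}=(-1)^n\int\prod_{s=4}^n d^2y_s\,\Big\langle U_{i_1}(0)U_{i_2}(1)U_{i_3}(\infty)\prod_{s=4}^nU_{i_s}(y_s)\Big\rangle .\tag{2.2}$$
This is proportional to $\mu^{(2p+2q-\sum\alpha)/2p}$. Inserting the dressed identity is the same as differentiating in $\mu$, so these numbers are the Taylor coefficients of one function $F$. Correlators with $n<3$ are defined by integration in $\mu$.

We use the following rules.

**(R1)** Liouville correlators are given by the DOZZ structure constants and factorization [3], continued analytically in the charges.

**(R2)** Near a degeneration the expansions are integrated term by term, and power divergences are dropped. A correlator whose matter factor vanishes identically is zero.

### 2.1 Discrete terms

Let a cluster $S$ of operators shrink to size $r$. By (R1), the integrand against $dr/r$ is a sum, over matter primaries and descendant levels $N,\bar N$, of terms
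$$\int da\,\langle S\,V_{Q-a}\rangle\langle V_a\,S^c\rangle\; r^{2\delta+N+\bar N}.\tag{2.3}$$
On the line $\mathrm{Re}\,a=Q/2$ we have imaginary $J$ and $\delta>0$, so this part dies as $r\to0$. What remains are the residues at poles that have crossed the line.

We say that $S$ *emits* $J>0$ if $\langle S\,V_{Q-a}\rangle$, integrated over the shape of $S$, has such a pole. The complement $S^c$ can emit in the same way.

These poles are found by induction on a channel decomposition. Write $S=S'\cup S''$, with charges $a',a''$ on the two edges. The DOZZ vertex has poles at
$$a=a'+a''+nb+n'/b .$$
Their residues are free-field integrals with $n$ screening and $n'$ dual screening charges. The remaining poles are images of these under reflection.

A pole in $a$ results when a vertex pole pinches the $a'$ and $a''$ contours against singularities on those edges. On the edge $a'$ there are two possibilities:

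- The singularity is a pole of $S'$ of the kind we are describing.
- It is the pole of $\int_0 dr\,r^{2\delta+2N-1}$, from the size of $S'$, at $J=-(j_r^2+4pqN)^{1/2}$. We then call $S'$ a *bubble*.

For a bubble with $N=0$, the residue replaces $S'$ by $\tilde U_r$. Its coefficient is the complete correlator of $S'$ with $U_r$, times $1/j_r$, times a universal constant. For a single operator, the reflection $a'\to Q-a'$ plays the role of the bubble. Poles of conformal blocks have weight at least $2(p+q)$ and will not matter.

The emitted weight is therefore the sum of:

- the weights of the operators outside bubbles;
- $2p$ for each screening charge;
- at least $p+q+1$ for each bubble, counting a dual screening charge as an empty bubble.

This sum must be less than $p+q$.

We shall insert one operator of negative weight $-p$,
$$\Theta=V_{-b/2}\,\Phi_{1,2}.$$
An emitting cluster without $\Theta$ contains no bubble. If it contains $\Theta$ and a bubble, the bubble has $N=0$ and $j_r<p$, and $J=p-j_r$. Nothing else can then be present, since every $U_i$ has weight at least $2\ge p-1$.

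### 2.2 The Lee–Yang series

Take a cluster without bubbles. Let it contain $n$ scaling operators, counting screening charges as $U_1$, and $\eta\in\{0,1\}$ copies of $\Theta$. Fusion reaches at most $k_{\max}=1+\eta+\sum(k-1)$, and
$$q-2k_{\max}=J+4(n-1-\eta).\tag{2.4}$$
It follows that $\delta>0$ except in the following cases:

- $\Theta U_iU_k$ has $\delta=0$ in the channel $\Phi_{i+k}$.
- $\Theta U_i$ has $\delta=0$ in the channel $\Phi_{i-1}$, and $-1<\delta<0$ in the other channel.

A cluster with a bubble has $r=m$ and $J=1$. It has $\delta=0$ in the channel $\Phi_m$ and $\delta>0$ otherwise.

The whole Liouville correlator has a pole when all fields but one produce $J=\pm j$ of the last. By (2.4) and the parity of $k_{\max}$, the matter correlator then vanishes. This holds for at least three $U$'s without $\Theta$, and for at least four with it.

### 2.3 The Ising model

Without $\Theta$, only two clusters emit. They are $\varepsilon\varepsilon$, with $\delta=-1/6$, and $\varepsilon\varepsilon\varepsilon$, with $J=1$, matter field $\varepsilon$ and $\delta>0$.

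With $\Theta$ we have $J=10-\sum\alpha\le8$ and $J\ne7$. Hence $J^2=j^2+48N$ has no solution with $N\geq1$. A cluster containing two of the operators $I,\sigma$ outside a common bubble emits nothing. If the cluster contains one of them outside bubbles, the terms with $\delta=0$ are
$$\Theta\sigma\to\varepsilon,\qquad \Theta I\varepsilon\to\sigma,\qquad \Theta\sigma\varepsilon\varepsilon\to I.\tag{2.5}$$
There are also two bubble terms, $\Theta\tilde U_I\to\sigma$ and $\Theta\tilde U_\sigma\to I$.

In both families, then, a cluster without $\Theta$ never emits a state with $\delta+N=0$. So (2.2) has no logarithmic divergences, and (R2) is unambiguous.

Three Ising correlators with nonzero matter factor lie on Liouville poles: $\sigma\sigma\varepsilon\varepsilon$, $\varepsilon^4$ and $I\varepsilon^4$. Only the first will occur below. Its residue is proportional to
$$\int d^2z\,|1+z|^2|z|^{-11/6}|1-z|^{-7/3}
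=144\int d^2z\;\partial\bar\partial\big(|z|^{1/6}|1-z|^{-1/3}\big)=0,\tag{2.6}$$
because all boundary terms are pure nonzero powers of the cutoff. Thus the $t^2$ term of $F_{hh}$ is a regularization-dependent constant and contains no $\log\mu$.

## 3. Null Vector Equations

Let $Z$ and $M$ be the Liouville and matter factors of $\langle\Theta(x)\prod_sU_{i_s}(z_s)\rangle$. If $\Delta_s$ are the Liouville dimensions, then
$$\Big[b^{-2}\partial_x^2+\sum_s\Big(\frac{\Delta_s}{(x-z_s)^2}+\frac{\partial_s}{x-z_s}\Big)\Big]Z=0,$$
$$\Big[-b^{-2}\partial_x^2+\sum_s\Big(\frac{1-\Delta_s}{(x-z_s)^2}+\frac{\partial_s}{x-z_s}\Big)\Big]M=0.$$
Multiplying by $M$ and $Z$ respectively and adding gives
$$\partial_x(M\partial_xZ-Z\partial_xM)=-b^2\sum_s\partial_s\frac{ZM}{x-z_s}.\tag{3.1}$$

Put three operators $U_i,U_k,U_l$ at $0,1,\infty$, and call the other positions $y_s$. In the Ising model we take these three operators to be $I$ or $\sigma$. Subtract from (3.1) the global Ward identity for the vector field $\frac{x+z-1}{x(x-1)}\partial_z$. This removes the derivatives at the fixed points and leaves
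$$\partial_x H(ZM)=-b^2\sum_s\partial_{y_s}\big(\xi(y_s)ZM\big),\tag{3.2}$$
where
$$H=\partial_x^{L}-\partial_x^{M}-b^2\Big(\frac1x+\frac1{x-1}\Big),\qquad
\xi(y)=\frac{y(y-1)}{(x-y)\,x(x-1)}.$$
The superscript on $\partial_x$ says which factor is differentiated. The antiholomorphic operator $\bar H$ can be applied to both sides of (3.2).

Define
$$G(x)=\int\prod_s d^2y_s\;H\bar H(ZM).\tag{3.3}$$
This is the correlator with one ground ring operator. We claim that it does not depend on $x$.

By (3.2), $\partial_xG$ is a sum of boundary terms. Since $x$ is held fixed, a shrinking cluster or a bubble contains at most one of the points $x,0,1,\infty$. After the angular integration each boundary term scales as $r^{2\delta+2N}$, so only terms with $\delta+N=0$ could contribute. There are three cases.

1. **The cluster contains $x$.** Here $\Theta$ has dimension $-1$, the operator $\xi\partial_y$ lowers the holomorphic dimension by two, and $\bar H$ lowers the antiholomorphic one by one. The angular integral therefore requires $N=\bar N+1\ge1$. By Sections 2.2 and 2.3, no such state has $\delta+N=0$.

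2. **The cluster does not contain $x$, and it emits.** Then $\delta+N\neq0$, as shown above.

3. **The cluster does not contain $x$, and its complement emits.** The complement contains $\Theta$ and at least two fixed operators, so this cannot happen for Ising matter. For Lee–Yang matter, $\delta=0$ requires exactly two fixed operators, say at $0$ and $1$, in the highest fusion channel. Both $Z$ and $M$ are then products of powers. At each of the two points their exponents differ by $b^2$, so $\bar H$ annihilates the term.

Thus $\partial_xG=0$, and similarly $\bar\partial_xG=0$.

## 4. Recursion Relations

We evaluate the constant $G$ as $x\to0$. In any channel decomposition, the edges separating $\{0,x\}$ from $\{1,\infty\}$ form a chain whose plumbing parameters have product of order $x$. Integrating over them at fixed product gives terms proportional to
$$|x|^{2\delta_e}\prod_{e'\neq e}\frac1{\delta_{e'}-\delta_e},\tag{4.1}$$
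where descendant levels are included in $\delta$.

A constant term arises when one edge $e$ carries a discrete state with $\delta_e=0$. The other edges then receive their ordinary factors $1/\delta_{e'}$, which reassemble the integrals on the two sides of $e$.

By Section 2, this state is a scaling operator $U_n$ emitted by the inner cluster. No second edge can have $\delta=0$, since the outer side does not contain $\Theta$. The outer side is therefore a correlator $F_{nkl\dots}$.

Summing over the ways of distributing the integrated operators, the generating function of $G$ is $\sum_nX_i^nF_{nkl}$. Here $X_i^n$ generates the residues of the inner cluster. The limit $x\to1$ gives the same expression with $i\leftrightarrow k$. With $X_i=\sum_nX_i^n\partial_n$, this is (1.1).

Residues without a bubble are polynomial in the couplings. To compute the others, consider $\Theta(x)$ acting on an operator $V_a\Phi(0)$, in a free-field channel with $\delta=0$. The Liouville exponent of $x$ is $ab$ and the matter exponent is $1-ab$. Therefore
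$$H\bar H\ \longrightarrow\ b^2(2a-Q)^2 .\tag{4.2}$$

For $\tilde U_r$ this is proportional to $j_r^2$. The bubble supplies a further factor $F_{ir}/j_r$, so
$$X_i=(\text{polynomial part})+\kappa\sum_{j_r<p}j_r\,C_r\,F_{ir}\,\partial_{r^*},\qquad j_{r^*}=p-j_r.\tag{4.3}$$
Here $\kappa\ne0$, and $C_r$ is the OPE coefficient of $\Phi_{1,2}\Phi_r\to\Phi_{r^*}$ for normalized matter fields.

The reflection term of a lone $U_i$ fits the same formula. Indeed, its $\mu$-derivative is the term whose bubble consists of $U_i$ and the dressed identity.

The Liouville factor of $G$ can lie on a pole when there is no integrated operator. We use (1.1) at that lowest order only where we check it directly.

### 4.1 Ward identities for the Ising model

Write $u=F_{\mu\mu}$, $v=F_{\mu h}$ and $w=F_{hh}$. Both coefficients $C_r$ equal $1$. From (2.5) and (4.3),
$$\kappa^{-1}X_\mu=(u+\beta t)\,\partial_h+2v\,\partial_\mu,$$
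$$\kappa^{-1}X_h=c\,\partial_t+v\,\partial_h+(2w+c't^2)\,\partial_\mu ,$$
with constants $\beta,c,c'$. We have $c\neq0$ by (4.2) and $C_{\sigma\sigma\varepsilon}\ne0$.

At order $t^2$ the bubble pole coincides with the pole from $\Theta\sigma\varepsilon\varepsilon\to I$. The resulting double pole has coefficient (2.6), which vanishes. We choose the free constant in $w$ so that $c'=0$.

Rescale $F,h,t$ so that $c=-2$ and, at $h=t=0$, $u=\mu^{1/3}$ and $w=3\mu^{2/3}$. Then (1.1), with $(i,k)=(\mu,h)$ and $l=\mu,h$, becomes
$$2u_t=2w\,u_\mu-(u+\beta t)\,w_\mu-v\,v_\mu,\tag{4.4}$$
$$2v_t=2w\,v_\mu-(u+\beta t)\,w_h-v\,w_\mu.\tag{4.5}$$
At $h=t=0$ both sides of each equation vanish, so the lowest order holds as well. The constant $\beta$ will be fixed by consistency.

### 4.2 Ward identities for the Lee–Yang series

Normalize $\Phi_k$ as a Coulomb gas vertex operator, and put $\gamma_k=\Gamma(kb^2)/\Gamma(1-kb^2)$.

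For $\Theta U_iU_k\to U_{i+k}$, both $Z$ and $M$ are products of powers. Applying $H\bar H$ at $x=1$ gives the convergent integral
$$b^4\int d^2y\,|y|^{-2(i+k)b^2}|1-y|^{2kb^2-2}=\pi b^4\,\frac{\gamma_i\gamma_k}{\gamma_{i+k}},\tag{4.6}$$
of the type considered in [11].

For $\Theta U_i\to U_{i-1}$, one matter screening integral and (4.2) give
$$(ib^2-1)^2\int d^2y\,|y|^{-2(i-1)b^2}|1-y|^{-2b^2}=-\frac{\pi}{\gamma_1}\,\frac{\gamma_i}{\gamma_{i-1}}.\tag{4.7}$$

Divide $U_k$ by $\gamma_k$, and absorb the remaining constants by rescaling the couplings and $F$. Then
$$X_i=\partial_{i-1}+\sum_{k=1}^{m-i}\tau_k\,\partial_{i+k}+F_{im}\,\partial_m,\qquad\partial_0=0.\tag{4.8}$$

At $\tau_{k\geq2}=0$, the last term is the reflection of $\mu U_{m+1}$, since $U_{m+1}$ is proportional to $\tilde U_m$. If $U_m=\rho\,U_{m+1}$, the two descriptions of this term give $\rho=\mu/\rho$. Hence $F_{im}=\delta_{im}\mu^{1/2}$ there.

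At $\mu=1$ the matrix $X^{(0)}$ obtained in this way is the fusion matrix of $\Phi_{1,2}$. In this normalization the three-point numbers are known to be proportional to the fusion coefficients $N_{ikl}$ [4,5]. Since $F_{1mm}=\frac12$, we have
$$F_{ikl}=\tfrac12N_{ikl}\qquad\text{at }\tau=(1,0,\dots,0).\tag{4.9}$$

## 5. Solutions of Recursion Relations

### 5.1 The Ising model

Apply $\partial_h$ to (4.4) and $\partial_\mu$ to (4.5), and subtract. Using $u_h=v_\mu$ and $v_h=w_\mu$, everything cancels except
$$3\,(u_\mu w_h-u_hw_\mu)=0 .$$
Since $u_\mu$ is invertible as a power series, $w=f(u,t)$. By scaling and (2.6),
$$f=\sum_{k\ge0}f_k\,t^ku^{2-k},\qquad f_0=3.$$

Put $g=(u+\beta t)f_u-2f$. The two equations become
$$2u_t=-g\,u_\mu-vv_\mu,\qquad 2v_t=-g\,v_\mu-vf_uu_\mu.\tag{5.1}$$
Differentiate the second in $h$, and compare with the $t$-derivative of $v_h=f_uu_\mu$. This gives
$$2f_{ut}\,u_\mu=\big[(u+\beta t)f_{uu}-2f_u\big]\big(f_uu_\mu^2-v_\mu^2\big).$$

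At $h=0$ we have $v=0$, so
$$2u_t=-g\,u_\mu,\tag{5.2}$$
$$2f_{ut}=\big[(u+\beta t)f_{uu}-2f_u\big]f_u\,u_\mu.\tag{5.3}$$

The fusion rules make $u$ even in $t$ at $h=0$. In particular $u_\mu=1/(3u^2)+O(t^2)$. The unknown constants now follow in turn.

- Order $t^0$ of (5.3) gives $f_1=-6$.
- Order $t^1$ of (5.3) has zero left side and gives $36\beta+108=0$. So $\beta=-3$.
- Then $g=-12tu+(18-2f_2)t^2+O(t^3)$. Evenness of $u$ in (5.2) requires $f_2=9$.

For $k\geq2$, order $t^k$ of (5.3) contains $f_{k+1}$ with the nonzero coefficient $2(k+1)(1-k)$, and otherwise only lower data. Order $t^k$ of (5.2) fixes the $t^{k+1}$ term of $u$. The solution at $h=0$ is therefore unique, and substitution shows that it is
$$f=3(u-t)^2+6t^2,\qquad \mu=u^3-3t^2u.\tag{5.4}$$

The dependence on $h$ is determined uniquely by $u_{hh}=\partial_\mu^2f(u,t)$ and $u_h|_{h=0}=0$. To solve this, let $u$ be defined by (1.2) and put $v=2h/(u+t)$. Differentiating (1.2) gives
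$$u_h=v_\mu,\qquad v_h=6(u-t)u_\mu=\partial_\mu f .$$
Hence this $u$ is the solution, which establishes (1.2).

The substitution $t=T/2$, $u\to u+T/2$, $\mu\to\mu-T^3/4$ turns (1.2) into the Boulatov–Kazakov equation [12],
$$\mu=u^3+\tfrac32Tu^2+\frac{h^2}{(u+T)^2}.$$

Lagrange inversion of (1.2) in the variable $u^3$ gives all the correlators:
$$\partial_\mu^3\partial_h^{2k}\partial_t^{\,n}F\Big|_{h=t=0}
=\frac{(-1)^k(2k)!\,n!}{3\,k!}\sum_{r=0}^{\lfloor n/2\rfloor}\frac{3^r}{r!}\binom{-2k}{n-2r}\,\partial_\mu^{\,k+r}\mu^{\,r-(2k+n+2)/3}.\tag{5.5}$$
Integration in $\mu$ determines every correlator except the three regularization-dependent constants of Section 2.3. At $\mu=1$ the first values are:

| $1$ | $\sigma^2$ | $\varepsilon^2$ | $\varepsilon\sigma^2$ | $\sigma^4$ | $\varepsilon\sigma^4$ | $\sigma^6$ | $\varepsilon^2\sigma^4$ | $\varepsilon^3\sigma^2$ | $\varepsilon^6$ |
|---|---|---|---|---|---|---|---|---|---|
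| $9/28$ | $3$ | $9/5$ | $-6$ | $-4$ | $12$ | $-40$ | $-24$ | $-36$ | $1080$ |

These reproduce all five ratios of [1], namely $5/7$, $-1/7$, $45/1372$, $-15/98$ and $-15/98$. Two ratios beyond the reach of those relations are
$$\frac{\langle\varepsilon^3\sigma^2\rangle\langle1\rangle}{\langle\varepsilon\sigma^2\rangle\langle\varepsilon^2\rangle}=\frac{15}{14},\qquad
\frac{\langle\varepsilon^6\rangle\langle1\rangle^2}{\langle\varepsilon^2\rangle^3}=\frac{1875}{98}.$$

There are two independent checks. First, the value of $\langle\varepsilon\sigma^2\rangle$ was not an input, yet the ratio $5/7$ agrees with the direct three-point calculation [4]. Second, we used the vanishing of odd powers of $t$ only at orders $t$ and $t^3$, and (5.4) gives it at every order.

### 5.2 The Lee–Yang series

**Uniqueness.** Suppose two solutions of (1.1) and (4.8), with the same scaling and the data (4.9), agree below $n$ points, where $n\geq4$. Let $D$ be the difference of their $n$-point functions.

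If one argument is $U_1$, then $D$ is a $\mu$-derivative of a lower difference and vanishes. Otherwise, differentiate (1.1) $n-3$ times. All terms containing derivatives of $X$ involve fewer than $n$ points, so
$$D(X^{(0)}U_i,U_k,\dots)=D(U_i,X^{(0)}U_k,\dots).$$
By (4.8), each $U_i$ is a polynomial in $X^{(0)}$ applied to $U_1$. Moving this polynomial to the second argument gives $D=0$. The same step computes each $n$-point number from lower ones.

**Construction.** We use Krichever's construction [13], applied to the curve studied in [14]. Let $\mathsf x=\zeta^2+2u$, and let $\mathsf y=\zeta^q+\cdots$ be an odd polynomial. With $\lambda=\mathsf y^{1/q}$, impose
$$\mathsf x=\lambda^2+\sum_{k=1}^m\tau_k\lambda^{-2k}+O(\lambda^{-2m-2}).\tag{5.6}$$

These are $m+1$ conditions on $m+1$ unknowns. At $\tau=(1,0,\dots,0)$ they are solved by
$$\zeta=2\sinh\theta,\qquad u=1,\qquad \mathsf y=2\sinh q\theta .$$
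There $d\mathsf y\neq0$ at $\zeta=0$. So the variation $\delta\mathsf x\,d\mathsf y-\delta\mathsf y\,d\mathsf x$ runs over all even polynomials of degree at most $2m$, times $d\zeta$. The conditions are triangular in these coefficients, and hence have a unique power series solution near this point.

Let $(\cdot)_+$ denote the polynomial part in $\zeta$, and define
$$\psi_k=\frac{(\lambda^{j_k})_+}{j_k}=\frac{\lambda^{j_k}}{j_k}-\sum_{l=1}^m\Omega_{kl}\lambda^{-j_l}+O(\lambda^{-q}),\qquad\omega_k=d\psi_k .$$
Also set $\omega_0=d\mathsf y/q$. The vanishing of $\mathrm{Res}_\infty\,\psi_k\,d\psi_l$ shows that $\Omega$ is symmetric.

A polynomial one-form is determined by the non-negative powers of $\lambda$ in its expansion. Comparing these powers with the help of (5.6) gives
$$\mathsf x\,\omega_i=\omega_{i-1}+\sum_{k=1}^{m-i}\tau_k\,\omega_{i+k}+\Omega_{im}\,\omega_m,\tag{5.7}$$
$$\partial_n\mathsf x\,d\mathsf y-\partial_n\mathsf y\,d\mathsf x=q\,\omega_n.\tag{5.8}$$

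Now differentiate $\psi_k$ with respect to $\tau_n$ at fixed $\mathsf y$. The result is a rational function of $\zeta$. By (5.8), its polar part at the zeros of $d\mathsf y$ is that of $q\,\omega_k\omega_n/(d\mathsf x\,d\mathsf y)$. After multiplication by $\omega_l$, its residue at infinity is $\partial_n\Omega_{kl}$. The residue theorem therefore gives
$$\partial_n\Omega_{kl}=-q\sum_{d\mathsf y=0}\mathrm{Res}\;\frac{\omega_k\,\omega_l\,\omega_n}{d\mathsf x\,d\mathsf y}.\tag{5.9}$$

The right side is totally symmetric, so $\Omega$ is the Hessian of a function $\mathcal F$. By (5.7), and because $\omega_0$ contributes no residue,
$$X_i\mathcal F_{kl}=-q\sum_{d\mathsf y=0}\mathrm{Res}\;\frac{\mathsf x\,\omega_i\,\omega_k\,\omega_l}{d\mathsf x\,d\mathsf y}.$$
This is symmetric in $i$ and $k$, so $\mathcal F$ satisfies (1.1).

It remains to compare the initial data. At the base point $\psi_k=2\sinh(j_k\theta)/j_k$. This gives $\Omega_{kl}=\delta_{kl}/j_k$, and (5.9) becomes Verlinde's formula,
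$$\mathcal F_{kln}=\frac2q\sum_{\substack{0<s<q\\ s\ \mathrm{odd}}}\frac{\sin\frac{\pi ks}{q}\,\sin\frac{\pi ls}{q}\,\sin\frac{\pi ns}{q}}{\sin\frac{\pi s}{q}}=\tfrac12N_{kln}.$$
By uniqueness, **$F_{kln}$ equals (5.9) to all orders in the couplings.**

Finally, $\psi_m=\zeta$ gives $F_{mm}=u$. Inserting $\zeta=(\mathsf x-2u)^{1/2}$ into $\mathrm{Res}_\infty\,\zeta\,d\mathsf y=0$ gives (1.3).

**Comparison with the matrix model.** The function $\mathcal F$ is the genus-zero free energy of the $x$–$y$ swapped Chebyshev curve [14]. Dekinga, Shadrin and Verlinde [15] proved that its derivatives equal the numbers of [9], up to normalization and terms polynomial in $\mu$. Together with their theorem, (5.9) gives the conjecture of [9] for all $n$, with no restriction on the parity of $\sum k_i$.

As a check, take $m=2$ and $\mu=1$. The recursion is
$$(\mu+F_{12})F_{222}=F_{112}+F_{22}F_{122}.$$
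Differentiating in $\tau_2$ gives $F_{2222}=-3/4$ and $F_{22222}=3$. Both agree with (1.3), which here reads $u^3-\mu u=\tau_2$. The ratio $F_{2222}/F_{1111}=-3$ agrees with the four-point formula of [5].

## 6. Summary and Discussion

The level-two null vector equations make a ground ring insertion independent of its position. Charge counting and the fusion rules leave only finitely many types of terms in its collision with a scaling operator. One of them is linear in the Hessian of $F$, and the resulting identity closes on the Kac table.

For Ising matter this removes the restriction of [1] to at most two energy operators. It also requires no assignment of curvature singularities. The singular correlators enter through a single constant, which can be absorbed. For the $(2,2m+1)$ models the same identity determines all sphere correlators.

We have not treated higher genus or general $(p,q)$. In general some scaling operators have negative weight, and the enumeration of Section 2 is no longer finite. Turning Sections 2–4 into a mathematical proof would require uniform estimates for Liouville correlators at the corners of moduli space, which we have not supplied.
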